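\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{\bf Counting the points in a fiber of a local biholomorphism, with and without curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $F:X\to\C^n$ be a local biholomorphism, $n\geq2$, and let $q\in F(X)$. We bound the size of $F^{-1}(q)$ in terms of the genera and the numbers of components of the pre-images of the complex lines through $q$. The bound needs no geometric hypothesis on $X$ and is attained in every genus. It shows that the finiteness theorem of Chen and Xavier holds without their curvature hypothesis, and with generic pre-images of any fixed finite genus in place of simply connected ones. For their numerical estimate, on the other hand, the curvature hypothesis cannot be dropped, which settles a question they left open. When it does hold, a fiber with more than one point is completely separated by the pre-image of a single hyperplane.
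\end{abstract}

\section{Introduction.}

A local biholomorphism need not be a covering map, and its fibers may have very different sizes. It is natural to look for a bound on one given fiber in terms of objects attached to its base point.

Throughout, $X$ is a connected complex manifold of dimension $n\geq2$, $F:X\to\C^n$ is a local biholomorphism, and $q\in F(X)$. Lines, planes and hyperplanes in $\C^n$ are always complex and pass through $q$. For a line $l$, let $k(l)$ be the number of components of $F^{-1}(l)$ that meet $F^{-1}(q)$, and let $g(l)$ be the sum of the genera of all the components of $F^{-1}(l)$.

\begin{thm}\label{main}
Let $V$ be a plane such that $g=\sup_{l\subset V}g(l)$ is finite. Then, for any two distinct lines $l_1,l_2\subset V$,
\begin{equation}\label{estimate}
\#F^{-1}(q)\;\leq\;1+\sum_{l\subset V}\big(k(l)-1\big)+2\sum_{\substack{l\subset V\\ l\neq l_1,l_2}}\big(g-g(l)\big).
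\end{equation}
For every $g\geq0$, equality holds for some polynomial local biholomorphism $(\C^*)^2\to\C^2$.
\end{thm}

The sums have non-negative terms and may be infinite. Nothing is assumed about the conformal type of the curves $F^{-1}(l)$, and they may have infinitely many ends.

The closest earlier result is due to Chen and Xavier \cite{CX}. The lines form a projective space $\PP^{n-1}$. A property holds for the \emph{generic} line if it holds off a complex hypersurface $\Sigma\subset\PP^{n-1}$, whose points are the \emph{exceptional} lines. Their hypotheses are the following.

\vskip4pt
\noindent a) Some complete K\"ahler metric on $X$ has negative holomorphic sectional curvature.

\noindent b) $F^{-1}(l)$ is $1$-connected (connected and simply connected) for the generic line $l$.

\noindent c) $F^{-1}(l)$ has finitely many components for each exceptional line $l$.
\vskip4pt

\noindent Their conclusion is that $F^{-1}(q)$ is finite, and that for every plane $V$
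\begin{equation}\label{CX}
\#F^{-1}(q)\leq\max_{l\subset V}\ \#\{\text{components of }F^{-1}(l)\}.
\end{equation}
They leave open whether a) is needed. The answer is different for the two conclusions. For finiteness, a) can be dropped and b) can be greatly relaxed.

\begin{cor}\label{finite}
Suppose that the pre-image of the generic line is connected and has a fixed finite genus $g$, and that c) holds. Then $F^{-1}(q)$ is finite. In particular, b) and c) alone imply finiteness.
\end{cor}

It would not be enough to assume that the genus is bounded: the fiber can be infinite when every $F^{-1}(l)$ is connected and has genus $0$ or $1$ (Section 4). The estimate (\ref{CX}), in contrast with finiteness, fails without a) as soon as three components are allowed.

\begin{thm}\label{necessary}
i) If $n=2$, b) holds, and every $F^{-1}(l)$ has at most two components, then (\ref{CX}) holds.

\noindent ii) Let $n\geq2$, and let $m\geq9$ be an odd multiple of $3$. There is a local biholomorphism $F:X\to\C^n$ satisfying b) and c), with $\#F^{-1}(q)=m$, and a plane $V$ such that $F^{-1}(l)$ has at most three components for every $l\subset V$. All these components are simply connected.
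\end{thm}

When a) does hold, (\ref{CX}) can be replaced by an exact description, for which c) is not needed.

\begin{thm}\label{hyperplane}
Assume that $X$ is Stein or satisfies a), that b) holds, and that $F^{-1}(q)$ has at least two points. Then there is a unique hyperplane $H$ such that:

\noindent i) each component of $F^{-1}(H)$ contains at most one point of $F^{-1}(q)$;

\noindent ii) for each line $l\not\subset H$, one component of $F^{-1}(l)$ contains all of $F^{-1}(q)$.
\end{thm}

Thus $\#F^{-1}(q)=k(l)$ for \emph{every} line $l\subset H$. Since each plane contains such a line, (\ref{CX}) follows. One also obtains:

\begin{cor}
If $X$ is Stein, b) holds, and the pre-image of every hyperplane through $q$ has at most $k$ components, then $\#F^{-1}(q)\leq k$.
\end{cor}

The subject begins with the work of Nollet and Xavier \cite{NX}. They proved that $F$ is injective if all non-empty pre-images of affine lines are conformal to finitely punctured spheres; this falls under the case $g=0$, $k\equiv1$ of (\ref{estimate}). Xavier \cite{X} later obtained analogues for local diffeomorphisms of $\R^n$, also under conformal hypotheses. The idea that the obstruction is the Euler number of the tautological bundle comes from \cite{NX} and \cite{CX}, and so does the use of geodesics in Section 3. For pencils on projective surfaces, counts like (\ref{estimate}) go back to the formulas of Zeuthen--Segre and Shioda--Tate. Computing intersection numbers of sections by a cup product on the base is an idea used by Cox and Zucker \cite{CZ} for elliptic surfaces. The families considered here are neither proper nor locally trivial, and in general they have no compactification.

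Here is an outline of the proofs. After blowing up, the points of the fiber become disjoint sections, of self-intersection $-1$, of a family of open Riemann surfaces over $\PP^1$. Their intersection numbers depend only on the first homology of these surfaces modulo the kernel of its intersection form. This quotient is a local system wherever the genus is maximal, however wildly the ends vary, and a dimension count gives (\ref{estimate}).

In the Stein case, the difference of two sections splits into disjoint embedded spheres, one for each exceptional line. The adjunction inequality allows only one of them to be non-trivial, and this produces the hyperplane. Without the Stein condition the problem is flexible. The examples in Theorem \ref{necessary} come from the $h$-principle and from a factorization of the full twist in the pure braid group, which is proved in an appendix.

\section{Proof of the main result.}

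From now on $q=0$, and $L$ denotes the tautological line bundle. Fix a plane $V$, let $\PP\cong\PP^1$ be the space of its lines, and set
$$Y=\{(l,x)\in\PP\times X:\ F(x)\in l\},\qquad \pi(l,x)=l.$$
The map $(l,x)\mapsto(l,F(x))$ is a local biholomorphism from $Y$ to $L|_\PP$. Hence $Y$ is a complex surface and $\pi$ is a submersion. Its fibers $Y_l\cong F^{-1}(l)$ have no compact components. Each $p\in F^{-1}(0)$ gives a section $E_p=\PP\times\{p\}$ with normal bundle $L$, so that
\begin{equation}\label{squares}
E_p\cdot E_p=-1,\qquad E_p\cdot E_{p'}=0\quad(p\neq p').
\end{equation}

For $U\subset\PP$ open, let $\mathcal A^i(U)$ be the space of smooth real $i$-forms on $\pi^{-1}(U)$ whose support is proper over $U$. The cohomology sheaves of the complex $(\mathcal A^\bullet,d)$ are $\mathcal R^i=R^i\pi_!\R$. We use the base change theorem for direct images with proper supports (\cite{KS}, Chapter II), which does not require $\pi$ to be proper. It says that restriction gives an isomorphism
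\begin{equation}\label{stalk}
\mathcal R^i_l\cong H^i_c(Y_l;\R)\qquad\text{for every } l\in\PP.
\end{equation}

Integration along the fibers, denoted by $\pi_*$, commutes with $d$. Therefore $\langle\theta,\theta'\rangle=\pi_*(\theta\wedge\theta')$ is a locally constant function whenever $\theta,\theta'\in\mathcal A^1(U)$ are closed. This defines a pairing on $\mathcal R^1$ with values in the constant sheaf $\R$. On the stalk at $l$ it is the intersection form of $Y_l$, which has rank $2g(l)$.

It follows that over a small disc about $l$ there are $2g(l)$ sections of $\mathcal R^1$ with a constant non-singular Gram matrix. In particular,
\begin{equation}\label{semi}
g(l')\geq g(l)\qquad\text{for all $l'$ near $l$}
\end{equation}
if $g(l)$ is finite, while $g(l')\to\infty$ as $l'\to l$ if $g(l)$ is infinite.

To prove (\ref{estimate}) we may assume that its right side is finite.

\begin{lem}\label{sheaf}
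There are a sheaf $\mathcal G$ of real vector spaces on $\PP$, a pairing $\mathcal G\otimes\mathcal G\to\R$, and a morphism $\mathcal R^1\to\mathcal G$ preserving the pairings, such that
$$\dim H^1(\PP,\mathcal G)\leq2\sum_{l\neq l_1,l_2}\big(g-g(l)\big).$$
\end{lem}

\begin{proof}
Let $Z$ be the finite set consisting of $l_1$, $l_2$ and the lines with $g(l)<g$. Let $j:U=\PP-Z\to\PP$ be the inclusion. Near a point of $U$, choose $2g$ sections of $\mathcal R^1$ with non-singular Gram matrix. They span a constant subsheaf $\mathcal M$, and locally $\mathcal R^1=\mathcal M\oplus\mathcal M^\perp$. Since the pairing has rank exactly $2g$ on each stalk over $U$, the stalks of $\mathcal M^\perp$ are its kernels. Thus these kernels form a subsheaf of $\mathcal R^1|_U$, and the quotient $\mathcal H$ is a local system of rank $2g$ with a non-degenerate pairing.

Set $\mathcal G=j_*\mathcal H$. Its pairing takes values in $j_*\R=\R$, and the natural morphism $\mathcal R^1\to\mathcal G$ preserves the pairings. Hence the numbers $d_l=\dim\mathcal G_l$ satisfy $d_l\geq2g(l)$.

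Let $b=\dim H^0(U,\mathcal H)=\dim H^0(\PP,\mathcal G)$. As $U$ is connected, $b\leq d_l$ for all $l$. Also $H^2(\PP,\mathcal G)=H^2_c(U,\mathcal H)$ has dimension $b$, by Poincar\'e duality and the self-duality of $\mathcal H$. The Euler characteristic of $\mathcal G$ is $2g(2-\#Z)+\sum_{l\in Z}d_l$. Therefore
$$\dim H^1(\PP,\mathcal G)=(b-d_{l_1})+(b-d_{l_2})+\sum_{l\in Z-\{l_1,l_2\}}(2g-d_l),$$
and the lemma follows.
\end{proof}

Call a closed, compactly supported $2$-form $\omega$ on $Y$ \emph{balanced} if its integral over every component of every $Y_l$ is zero.

\begin{lem}\label{cup}
There is a linear map $\nu$ from the balanced forms to $H^1(\PP,\mathcal G)$ such that $\nu(\omega)=0$ implies $\int_Y\omega\wedge\omega=0$.
\end{lem}

\begin{proof}
A balanced form restricts to zero in each $H^2_c(Y_l;\R)$. By (\ref{stalk}), there are an open cover $\{U_a\}$ of $\PP$ and forms $\theta_a\in\mathcal A^1(U_a)$ with $d\theta_a=\omega$. The closed forms $\theta_{ab}=\theta_b-\theta_a$ define a \v Cech cocycle with values in $\mathcal R^1$. Its class is independent of the choices and linear in $\omega$. Let $\nu(\omega)$ be the image of this class in $H^1(\PP,\mathcal G)$.

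Put $\mu_a=\pi_*(\theta_a\wedge\omega)$ and $f_{ab}=\pi_*(\theta_a\wedge\theta_b)$. Then
$$d\mu_a=\pi_*(\omega\wedge\omega),\qquad df_{ab}=\mu_b-\mu_a,\qquad f_{bc}-f_{ac}+f_{ab}=\langle\theta_{ab},\theta_{bc}\rangle.$$
So, under the \v Cech--de Rham isomorphism, the class of $\pi_*(\omega\wedge\omega)$ in $H^2(\PP,\R)$ corresponds up to sign to the cocycle $\langle\theta_{ab},\theta_{bc}\rangle$. This cocycle represents the cup product of $\nu(\omega)$ with itself, taken with the pairing of $\mathcal G$. If $\nu(\omega)=0$, then $\pi_*(\omega\wedge\omega)$ is exact, and its integral over $\PP$ vanishes.
\end{proof}

We can now prove (\ref{estimate}). Take distinct points $p_1,\dots,p_m\in F^{-1}(0)$, and let $\omega_i$ be a closed, compactly supported form Poincar\'e dual to $E_{p_i}$. For $a\in\R^m$, the form $\omega=\sum a_i\omega_i$ is balanced exactly when
$$\sum_{p_i\in C}a_i=0\qquad\text{for every component $C$ of every }F^{-1}(l).$$
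Once $\sum a_i=0$ is imposed, each line $l$ adds at most $k(l)-1$ linear conditions. The solutions therefore form a space of dimension at least $m-1-\sum(k(l)-1)$.

By (\ref{squares}), $\int_Y\omega\wedge\omega=-\sum a_i^2$. So $a\mapsto\nu(\omega)$ is injective on this space, by Lemma \ref{cup}. Lemma \ref{sheaf} now shows that $m$ does not exceed the right side of (\ref{estimate}). Together with Example A) in Section 4, this proves Theorem \ref{main}. \qed

\vskip8pt
For Corollary \ref{finite}, choose $V$ with $\PP\not\subset\Sigma$. Then $V$ contains only finitely many exceptional lines, and they satisfy $g(l)\leq g$ by the semicontinuity (\ref{semi}). Hence the right side of (\ref{estimate}) is finite. \qed

\begin{proof}[Proof of Theorem \ref{necessary} i)]
Here $g=0$. If all the pre-images are connected, Theorem \ref{main} applies. It remains to show that the fiber cannot contain three distinct points $p_1,p_2,p_3$.

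The sheaf $R^0\pi_!\Z$ is zero, and $R^1\pi_!\Z$ is supported on the finite set $\Sigma$. For $W\subset\PP$ open, the Leray spectral sequence with compact supports therefore gives
$$H_2(\pi^{-1}(W);\Z)\cong H^2_c(\pi^{-1}(W);\Z)\cong\Gamma_c(W,R^2\pi_!\Z),$$
compatibly with inclusions of open sets. The stalk of $R^2\pi_!\Z$ at $l$ is the free abelian group on the components of $Y_l$. The class $E_p$ corresponds to the section that assigns to $l$ the component containing $p$.

Choose disjoint open discs $W_\alpha$ about the points $t_\alpha$ of $\Sigma$. The sections corresponding to $E_{p_1}-E_{p_2}$ and $E_{p_1}-E_{p_3}$ are supported on $\Sigma$. Hence these classes split as $\sum S_\alpha$ and $\sum S'_\alpha$, with $S_\alpha,S'_\alpha\in H_2(\pi^{-1}(W_\alpha);\Z)$. The value of either section at $t_\alpha$ is zero or, up to sign, the difference of the two components of $Y_{t_\alpha}$. So $S_\alpha\cdot S'_\alpha$ equals $0$ or $\pm S_\alpha\cdot S_\alpha$.

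The manifold $\pi^{-1}(W_\alpha)$ immerses in $W_\alpha\times\C$, so it is parallelizable and its intersection form is even. Thus $(E_{p_1}-E_{p_2})\cdot(E_{p_1}-E_{p_3})$ is even. By (\ref{squares}) it equals $-1$, a contradiction.
\end{proof}

\section{The Stein case.}

We turn to Theorem \ref{hyperplane}. Observe first that a) implies that $X$ is Stein. Indeed, by a theorem of Griffiths \cite{Gr} and Shiffman \cite{Sh}, every holomorphic map from a Hartogs figure into a complete Hermitian manifold of non-positive holomorphic sectional curvature extends to the polydisc. An unramified Riemann domain over $\C^n$ with this extension property is Stein, by Oka's theorem in the form given by Docquier and Grauert \cite{DG}. The converse implication is noted in \cite{CX}, so the two alternatives in the theorem are equivalent.

We shall use the adjunction inequality for spheres (\cite{LM}, \cite{Ne}; see Theorem II in the appendix of \cite{Fo}):

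\vskip4pt
\noindent $(*)$ \emph{A smoothly embedded $2$-sphere $S$ in a Stein surface is either null-homologous or satisfies $S\cdot S\leq-2$.}
\vskip4pt

Embed $X$ properly in some $\C^N$. In the induced metric, every curve $F^{-1}(l)$ is complete and has non-positive curvature. Consider the smooth map
\begin{equation}\label{exp}
(l,x,v)\longmapsto(l,x,\exp^l_xv),\qquad l\in\PP^{n-1},\ \ x\in F^{-1}(l),\ \ v\in T_xF^{-1}(l),
\end{equation}
where $\exp^l$ is the exponential map of $F^{-1}(l)$. Its target is the complex manifold of triples $(l,x,y)$ with $x,y\in F^{-1}(l)$. By the Cartan--Hadamard theorem, (\ref{exp}) is a local diffeomorphism everywhere, and it is bijective over $\PP^{n-1}-\Sigma$. For $l\notin\Sigma$, write $v(l,x,y)$ for the vector given by its inverse.

Fix distinct points $p,p'\in F^{-1}(0)$. Say that $l$ \emph{separates} them if they lie in different components of $F^{-1}(l)$. Such a line belongs to $\Sigma$.

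\begin{lem}\label{one}
A projective line $\PP\subset\PP^{n-1}$ that is not contained in $\Sigma$ has at most one point that separates $p$ and $p'$.
\end{lem}

\begin{proof}
Form $\pi:Y\to\PP$ as in Section 2. About each point $t_\alpha$ of $\PP\cap\Sigma$, choose a closed disc $D_\alpha$ inside an open disc $W_\alpha$, with the $W_\alpha$ disjoint. The surface $\pi^{-1}(W_\alpha)$ is a closed complex submanifold of $W_\alpha\times X$, so it is Stein.

Let $\Omega$ be the complement in $\PP$ of the interiors of the $D_\alpha$. The geodesics from $p$ to $p'$ give an embedding
$$\gamma:\Omega\times[0,1]\to Y,\qquad\gamma(l,s)=\big(l,\exp^l_p(s\,v(l,p,p'))\big).$$
The set
$$S_\alpha=(D_\alpha\times\{p\})\cup\gamma(\partial D_\alpha\times[0,1])\cup(D_\alpha\times\{p'\})$$
is an embedded sphere in $\pi^{-1}(W_\alpha)$. It is smooth except for corners along two circles, which we round off. With suitable orientations, $E_p-E_{p'}-\sum S_\alpha$ is the boundary of the chain $\gamma$. The spheres are disjoint, so (\ref{squares}) gives
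$$\sum_\alpha S_\alpha\cdot S_\alpha=-2.$$
By $(*)$, exactly one $S_\alpha$ is homologically non-trivial in its $\pi^{-1}(W_\alpha)$.

Suppose that $t_\alpha$ separates $p$ and $p'$. The component of $Y_{t_\alpha}$ through $p$ is properly embedded in $\pi^{-1}(W_\alpha)$, and it meets $S_\alpha$ transversally in a single point. So $S_\alpha$ is non-trivial, and this can happen for only one $\alpha$.
\end{proof}

Take $\Sigma$ reduced, and let $\Sigma'$ be its singular set. Let $N$ be the manifold of triples $(l,x,y)$ with $l\notin\Sigma'$ and $x\neq y$ in $F^{-1}(l)$. Let $M\subset N$ be the smooth hypersurface where $l\in\Sigma$. On $N-M$,
$$u(l,x,y)=dF_x\big(v(l,x,y)\big)\in l$$
is a nowhere vanishing section of the pull-back of $L$. For $(l,x,y)\in M$, let $\iota(l,x,y)$ be the winding number of $u$, in a local trivialization, around a small holomorphic disc transverse to $M$ at that point. The function $\iota$ is locally constant on $M$. Moreover,
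\begin{equation}\label{zero}
\iota(l,x,y)=0\quad\text{if $x$ and $y$ lie in the same component of }F^{-1}(l).
\end{equation}
Indeed, in that case $y=\exp^l_xv$ for some $v\neq0$. A local inverse of (\ref{exp}) then extends $u$ continuously, without zeros, to a neighborhood of $(l,x,y)$. (Compare Lemma 2.2 of \cite{CX}.)

\begin{lem}\label{pair}
There is a hyperplane $H$ such that $p$ and $p'$ lie in different components of $F^{-1}(H)$. The lines that separate $p$ and $p'$ are exactly those contained in $H$.
\end{lem}

\begin{proof}
Choose a projective line $\PP$ that misses $\Sigma'$ and is transverse to $\Sigma$. The indices of the section $u(\cdot,p,p')$ of $L|_\PP$ add up to the Euler number $-1$. Hence there is an irreducible component $\Sigma_1$ of $\Sigma$ such that $\iota(\cdot,p,p')$ is a non-zero constant on the connected set $\Sigma_1-\Sigma'$. By (\ref{zero}), every point of $\PP\cap\Sigma_1$ separates $p$ and $p'$. By Lemma \ref{one}, $\Sigma_1$ has degree one. So it is the set of lines in a hyperplane $H$.

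Let $C$ be the component of $F^{-1}(H)$ through $p$. The manifold
$$\{(l,y):\ l\subset H,\ y\in C,\ F(y)\in l\}$$
is the blow-up of $C$ at the discrete set $C\cap F^{-1}(0)$, and it is $C$ itself if $n=2$. It is connected, and it stays connected when the proper analytic subsets $\{y=p\}$ and $\{l\in\Sigma'\}$ are removed. On what remains, $\iota(l,p,y)$ is constant. Taking $y$ near $p$ and using (\ref{zero}), we see that the constant is zero. Therefore $p'\notin C$.

In particular, every line in $H$ separates $p$ and $p'$. Suppose that a line $l\not\subset H$ also did. The projective line joining $l$ to a point outside $\Sigma$ meets $\Sigma_1$, so it would contain two separating points, contrary to Lemma \ref{one}.
\end{proof}

It remains to see that $H$ does not depend on the pair $p,p'$. Given a third point $p''$ of the fiber, a line that separates $p$ and $p'$ separates $p''$ from at least one of them. So each of the three corresponding hyperplanes lies in the union of the other two, and hence equals one of them. It follows that all three coincide. Thus pairs with a common point have the same hyperplane, and so all pairs do. Lemma \ref{pair} now gives i) and ii), and these properties determine $H$. This proves Theorem \ref{hyperplane}. \qed

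\section{Examples.}

\noindent A) The estimate (\ref{estimate}) is attained in every genus.
\vskip6pt

Let $a,b\geq1$ and $e=\gcd(a,b)$, and consider
$$F:(\C^*)^2\to\C^2,\qquad F(z_1,z_2)=(w_1,w_2)=(z_1^a-1,\;z_2^b-1).$$
The fiber over $0$ has $ab$ points. The pre-images of the lines $w_1=0$, $w_2=0$ and $w_1=w_2$ consist of $a$, $b$ and $e$ copies of $\C^*$ respectively, each of which meets the fiber.

For $\lambda\neq0,1$, the pre-image of $w_2=\lambda w_1$ is the curve $z_2^b=\lambda z_1^a+1-\lambda$. Its smooth compactification is a cyclic $b$-fold cover of the sphere, totally ramified over $a$ finite points and with $e$ points over infinity. It is connected, and $2g=ab-a-b-e+2$ by the Riemann--Hurwitz formula. If $l_1$ and $l_2$ are the axes, the right side of (\ref{estimate}) is
$$1+(a-1)+(b-1)+(e-1)+2g=ab.$$
Every genus occurs: take $a=2$, $b=2g+1$. Up to affine changes of coordinates, the case $a=b=2$ is the example used in \cite{CX} to show that (\ref{CX}) fails without simple connectivity.

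\vskip10pt
\noindent B) The fiber may be infinite although every $F^{-1}(l)$ is connected and has genus at most one. So the last sum in (\ref{estimate}) cannot be replaced by any function of $g$.
\vskip6pt

Identify $\PP^1$ with $\C\cup\{\infty\}$. For $j\geq1$, the discs $W_{2j-1}=\{|t|<2j+1\}$ and $W_{2j}=\{|t|>2j\}\cup\{\infty\}$ cover $\PP^1$. The annuli $W_{2j-1}\cap W_{2j}$ are pairwise disjoint. Choose a smooth unit section $\sigma_i$ of $L$ over $\overline{W_i}$, and set
$$M_i=\{r\sigma_i(t):\ t\in W_i,\ 2i<r<2i+1\}\subset\C^2.$$

Take copies $X_0,X_1,X_2,\dots$ of $\C^2$. For $j\geq 1$ and $i=2j-1,\,2j$, delete $\overline{M_i}-M_i$ from $X_0$ and from $X_j$, cut both along the real hypersurface $M_i$, and glue crosswise. The result is a connected Riemann domain $F:X\to\C^2$ with $F^{-1}(0)$ infinite.

Over any line $l$, each sheet $X_j$ is joined to $X_0$ along one or two slits, and there are two slits for at most one $j$. Hence $F^{-1}(l)$ is connected and has genus $0$ or $1$.

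\vskip10pt
\noindent C) Hypothesis a) cannot be dropped from the estimate (\ref{CX}).
\vskip6pt

We prove Theorem \ref{necessary} ii). The pure braid group $P_m$ is the fundamental group of the space of $m$-tuples $(z_1,\dots,z_m)$ of distinct points of $\C$. The \emph{linking number} $\lambda_{ij}$ of a loop is the winding number of $z_i-z_j$. The \emph{full twist} $\tau$ is the class of the loop that rotates a configuration once about the origin.

Call a loop \emph{admissible} if it has the following two properties.
\begin{itemize}
\item The indices are divided into three non-empty blocks, and $z_i(\theta)=w_a(\theta)+\zeta_i$ for $i$ in the $a$-th block. Here the $\zeta_i$ are constants with $|\zeta_i|<1$, and the $w_a$ are smooth loops with $|w_a-w_b|>4$ for $a\neq b$.
\item The row sum $\sum_{j\neq i}\lambda_{ij}$ does not depend on $i$.
\end{itemize}
A pure braid is admissible if it is freely homotopic to an admissible loop. The following lemma is proved in the Appendix.

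\begin{lem}\label{braid}
If $m\geq9$ is an odd multiple of $3$, then $\tau$ is a product of admissible braids.
\end{lem}

We also need the $h$-principle. A \emph{formal immersion} between open subsets of $\R^2$ is a pair $(h,\Lambda)$, where $h$ is a continuous map and $\Lambda$ is a continuous field of invertible linear maps. It is \emph{genuine} where $h$ is smooth and $\Lambda=dh$. The next statement is a special case of Gromov's relative parametric $h$-principle for open manifolds (\cite{EM}, Section 7.2). That theorem applies because $\R^2-K$ below is connected and unbounded.

\vskip4pt
\noindent $(\dagger)$ \emph{Let $K\subset\R^2$ be a finite union of disjoint closed discs, and let $Z$ be a finite subset of its interior. Consider a continuous family of formal immersions $\R^2-Z\to\R^2-\{0\}$, parametrized by a cube. Suppose that it is genuine near $K-Z$, and genuine everywhere for parameters in the boundary of the cube. Then it can be deformed into a family of genuine immersions, with no change on $K-Z$ or for the boundary parameters.}
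\vskip4pt

\noindent {\bf Step 1. Moving points.} Trivialize $L$ over $\C\subset\PP^1$. Choose disjoint closed round discs $D_\alpha\subset\C$ with centers $t_\alpha$, one for each factor in Lemma \ref{braid}, and let $\Omega$ be the complement in $\PP^1$ of their interiors. Take $m$ distinct sections of $L$ that are constant in a trivialization near $\infty$. On a large circle in $\C$ they trace the braid $\tau^{\pm1}$. Inverses of admissible braids are admissible. So Lemma \ref{braid} allows us to extend these sections to smooth, pairwise disjoint sections $z_1,\dots,z_m$ of $L|_\Omega$ that trace an admissible loop on each $\partial D_\alpha$.

For $t\in\partial D_\alpha$, we call the three discs $\{w_a(t)+\zeta:|\zeta|\leq2\}$ the \emph{block discs}, and we use $\zeta$ as the coordinate on them. The blocks, the $w_a$ and the $\zeta_i$ depend on $\alpha$. Our aim is a family of local diffeomorphisms $f_t:L_t\to L_t$, $t\in\Omega$, continuous in the $C^1$ topology on compact sets, such that:

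\vskip4pt
\noindent (1) $f_t$ vanishes only at the points $z_i(t)$, and $f_t(z)=z-z_i(t)$ in a neighborhood of the section $z_i$;

\noindent (2) for $|\zeta|\leq1$, $f_t(w_a(t)+\zeta)=\phi_{\alpha,a}(\zeta)$ does not depend on $t\in\partial D_\alpha$.
\vskip6pt

\noindent {\bf Step 2. A formal solution.} The expression
$$\Pi_t(z)=\frac{\prod_i(z-z_i(t))}{\prod_{j\neq1}(z_1(t)-z_j(t))}$$
is homogeneous of degree one, so it defines a map $L_t\to L_t$. The function $t\mapsto\Pi_t'(z_i(t))$ maps $\Omega$ to $\C^*$. Its winding number on each $\partial D_\alpha$ is the difference of two row sums, which is zero. It therefore has a continuous logarithm. Hence, on thin closed tubes about the sections $z_i$, there is a continuous function $\psi$ with $\Pi_t(z)=(z-z_i(t))e^{\psi}$.

On a block disc, let $Q(\zeta)=\prod(\zeta-\zeta_i)$, the product being taken over the block. The quotient $\Pi_t(w_a(t)+\zeta)/Q(\zeta)$ has no zeros. Its winding number in $t\in\partial D_\alpha$ is zero, as one sees at $\zeta=\zeta_i$. Write it as $e^{\rho(t,\zeta)}$. Near $\zeta_i$, the function $\psi-\rho$ is a continuous logarithm of $Q(\zeta)/(\zeta-\zeta_i)$, so it is independent of $t$.

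Extend $\psi$ to the block discs so that $\psi-\rho$ remains independent of $t$, and then extend it continuously to all of $L|_\Omega$. The maps $h_t=\Pi_te^{-\psi}$ satisfy (1), and they satisfy (2) for $|\zeta|\leq2$. The pairs $(h_t,\mathrm{id})$ are formal immersions $L_t-\{z_1(t),\dots,z_m(t)\}\to L_t-\{0\}$, genuine near the punctures.

\vskip6pt
\noindent {\bf Step 3. A genuine solution.} We apply $(\dagger)$ in three stages, always leaving small neighborhoods of the punctures unchanged.

First, on a given open block disc the formal immersion is independent of $t\in\partial D_\alpha$. Deform it into a genuine one, using $(\dagger)$ without parameters. Cut this deformation off, so that it is supported in $|\zeta|<2$ and complete on $|\zeta|\leq3/2$. Apply it for all $t\in\partial D_\alpha$ simultaneously.

Second, make the family over each circle $\partial D_\alpha$ genuine, keeping it fixed on the discs $|\zeta|\leq1$. Extend the deformations made so far over $\Omega$ by means of a collar of $\partial\Omega$.

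Third, make the family genuine over $\Omega$, keeping it fixed over $\partial\Omega$.

In the last two stages one works cell by cell in a triangulation of the parameter space, shrinking the fixed discs slightly at each step. Over a cell, the planes $L_t$ with their moving discs and punctures can be trivialized by isotopy extension, so $(\dagger)$ applies. This produces the maps $f_t$.

\vskip6pt
\noindent {\bf Step 4. Gluing.} Extend $z_i$, $w_a$ and $f_t$ to $D_\alpha-\{t_\alpha\}$ so that they are constant along the radii. Let $Y$ be obtained from the restriction of $L$ to $\PP^1-\bigcup\{t_\alpha\}$ by attaching, for each $\alpha$ and each of the three blocks, a copy of $\operatorname{int}D_\alpha\times\{|\zeta|<1\}$ through the open embedding
$$(t,\zeta)\longmapsto(t,w_a(t)+\zeta),\qquad t\neq t_\alpha.$$
For fixed $\alpha$ the three images are disjoint, so $Y$ is a Hausdorff topological $4$-manifold. Its fiber over $t_\alpha$ consists of three discs, and all its other fibers are copies of $\R^2$.

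By (2), the maps $f_t$ and $\phi_{\alpha,a}$ fit together into a local homeomorphism $Y\to L$ over $\PP^1$. By (1), the pre-image of the zero section consists of $m$ disjoint sections. Each of them has a neighborhood that is mapped homeomorphically onto a neighborhood of the zero section.

Collapse each of these sections to a point, and collapse the zero section of $L$. We obtain a local homeomorphism $F:X\to\C^2$, where $X$ is a connected Hausdorff manifold and $\#F^{-1}(0)=m$. With the complex structure pulled back from $\C^2$, the map $F$ is a local biholomorphism. The pre-images of the lines are homeomorphic to the fibers of $Y$. This settles the case $n=2$.

For $n>2$, take $F\times\mathrm{id}:X\times\C^{n-2}\to\C^n$ and $V=\C^2\times\{0\}$. A line in $\{0\}\times\C^{n-2}$ has a pre-image with $m$ components. Any other line is a graph over its projection to $\C^2$, and the two have homeomorphic pre-images. So b) and c) hold, the exceptional lines being those in the hyperplanes $t_\alpha\times\C^{n-2}$. \qed

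\section{Appendix.}

We prove Lemma \ref{braid}. The linking numbers identify the abelianization of $P_m$ with $\Z^{m(m-1)/2}$. The standard generator $A_{ij}$ is the square of a half-twist; it has $\lambda_{ij}=1$ and all other linking numbers zero.

Let $\tilde B_m$ be the quotient of the braid group $B_m$ by the normal closure of the commutator of two half-twists whose arcs have four distinct endpoints and cross once, transversally. All such pairs of half-twists are conjugate. We use the following result of Moishezon, as stated in Lemma 3.1 of \cite{ADKY}.

\vskip4pt
\noindent $(\ddagger)$ \emph{The commutator subgroup of the image of $P_m$ in $\tilde B_m$ is generated by a central element $\eta$ of order two. One has $[x^2,y^2]=\eta$ whenever $x$ and $y$ are half-twists whose arcs meet only at one common endpoint.}
\vskip4pt

Admissibility is preserved by inversion, free homotopy and relabeling. So the products of admissible braids form a subgroup $G\subset P_m$ that is normal in $B_m$. We must show that $\tau\in G$.

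\begin{lem}
The group $P_m/G$ is abelian.
\end{lem}

\begin{proof}
Take three blocks of size $m/3$, and the loop $z_i=e^{\sqrt{-1}\theta}w_a+\zeta_i$ with the $w_a$ constant. All its row sums are $2m/3$, so it is admissible. Its class is $\tau T^{-1}$, where $T$ is the product of the Dehn twists about three circles $C_1,C_2,C_3$ enclosing the blocks. Since $\tau$ is central in $B_m$, the image of $T$ is central in $B_m/G$.

Choose an arc $c$ from a point of the first block to a point of the second, crossing $C_1$ and $C_2$ once each and missing $C_3$. Choose a disjoint arc $d$ from another point of the first block to a point of the third, crossing $C_1$ and $C_3$ once each and missing $C_2$. The arc $T(c)$ crosses $d$ exactly once, near $C_1$. In $B_m/G$, the half-twist along $T(c)$ equals the half-twist along $c$, so it commutes with the half-twist along $d$. Hence $B_m/G$ is a quotient of $\tilde B_m$.

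Now take the blocks $\{1\}$, $\{2\}$, $\{3,\dots,m\}$. Moving them by translations defines a homomorphism $P_3\to P_m$. It sends $A_{12}$ to $A_{12}$, and it sends $A_{13}$ to a braid $\xi$ with the same linking numbers as $\prod_{k\geq3}A_{1k}$. The commutator $[A_{12},\xi]$ lies in the image of $P_3$ and has zero linking numbers, so it is admissible.

By $(\ddagger)$, commutators of pure braids are central in $\tilde B_m$, and hence multiplicative in each argument. So in $\tilde B_m$
$$[A_{12},\xi]=\prod_{k\geq3}[A_{12},A_{1k}]=\eta^{m-2}=\eta,$$
because $m$ is odd. Thus $\eta$ is trivial in $B_m/G$, and the lemma follows.
\end{proof}

It now suffices to find an element of $G$ with the same linking numbers as $\tau$, that is, with all $\lambda_{ij}=1$. For a pair $e=\{i,j\}$, use the blocks $\{i\}$, $\{j\}$ and the complement of $e$ to form a braid $\beta_e$ with
$$\lambda_{ij}=4-m,\qquad\lambda_{ik}=\lambda_{jk}=1\quad(k\notin e),$$
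and all other linking numbers zero. Every row sum equals $2$, so $\beta_e$ is admissible.

Write $m=2s+1$. Split the indices into sets $I$ and $J$ of sizes $s+1$ and $s$, and put
$$\beta=\prod_{e\subset I}\beta_e\ \prod_{e\subset J}\beta_e^{-1}\in G.$$
The linking numbers of $\beta$ are
$$\begin{array}{ll}
(4-m)+2(s-1)=1&\text{for a pair in $I$,}\\[2pt]
-(4-m)-2(s-2)=1&\text{for a pair in $J$,}\\[2pt]
s-(s-1)=1&\text{for a mixed pair.}
\end{array}$$
Hence $\tau\beta^{-1}\in[P_m,P_m]\subset G$, and $\tau\in G$. \qed

\end{document}
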